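\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{The global rigidity of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The countably infinite graphs whose generic placements in the Euclidean plane
are all determined by their edge lengths are shown to be the $3$-connected
graphs with connected rigidity matroid. In contrast with the finite case,
$3$-connectivity and redundant rigidity are not sufficient, and global
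rigidity is not a generic property. A combinatorial characterisation is also
obtained for countable body-bar graphs in $\bR^d$ for all $d\geq 2$. For an
arbitrary countable graph it is shown that generic global rigidity in $\bC^d$
holds precisely when the finitely supported stress matrices have a common
kernel of dimension $d+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In 1992 Hendrickson \cite{hen} isolated two obstructions to the recovery of a
generic finite bar-joint framework in $\bR^d$ from the lengths of its bars. If
the framework has at least $d+2$ joints and is \emph{globally rigid}, meaning
that these lengths determine it up to congruence, then its graph is
$(d+1)$-connected and stays rigid when any one edge is deleted. Jackson and
Jord\'an \cite{jac-jor} proved that the two conditions are sufficient in the
plane. In every dimension, Connelly \cite{con} and Gortler, Healy and Thurston
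\cite{ght} characterised generic global rigidity by the kernels of stress
matrices. Gortler and Thurston \cite{gor-thu} extended this to complex space,
and Connelly, Jord\'an and Whiteley \cite{cjw} gave a combinatorial criterion
for body-bar frameworks.

The local rigidity of infinite frameworks has been studied by Owen and Power
\cite{owe-pow}, and Kitson and Power \cite{kit-pow} determined the countable
graphs which are generically infinitesimally rigid in the plane. For global
rigidity the known characterisations concern periodic frameworks which are
compared only with other periodic frameworks, so that the problem is governed
by a finite quotient graph. See Kaszanitzky, Schulze and Tanigawa \cite{kst}
and Kaszanitzky, Kir\'aly and Schulze \cite{kks}. We know of no earlier
characterisation for general infinite graphs, even in the plane.

We call a countable graph globally rigid in $\bR^d$ if each of its generic
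placements is globally rigid. No symmetry or local finiteness is assumed. The
problem does not reduce to the finite one by exhaustion. A globally rigid
graph may have no finite globally rigid subgraph with more than four vertices
(Example \ref{e:notower}). In the other direction, the alternative
realisations of finite subframeworks may all fail to extend, and whether they
do so can depend on the generic placement (Example \ref{e:hendrickson}).

Theorem \ref{t:plane} solves the problem in the plane: a countable graph is
globally rigid in $\bR^2$ if and only if it is $3$-connected and any two of
its edges lie in a finite circuit of the rigidity matroid. For infinite graphs
this is strictly stronger than Hendrickson's conditions. The main step in the
proof is the extension of a pair of equivalent finite frameworks to a pair of
equivalent infinite frameworks, one of which is generic. In Theorem
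\ref{t:body} we solve the problem for body-bar graphs in all dimensions.

Both results use a stress criterion which is valid for all graphs and
dimensions. Theorem \ref{t:stress} states that a generic countable framework
is globally rigid in $\bC^d$ if and only if its finitely supported stress
matrices have a common kernel $\K$ of dimension $d+1$. Equivalently, there is
a vertex-complete tower of finite subgraphs
\[
G_1\subseteq G_2\subseteq G_3\subseteq\cdots
\]
in which the squared distances between vertices of $G_k$ are rational
functions of the squared edge lengths of $G_{k+1}$. The necessity proof of
\cite{ght} relies on the degree of a map between finite dimensional spaces,
whereas $\K$ may now be infinite dimensional. We argue instead with the
positivity of a one-parameter family of Gram matrices.

The condition $\dim\K=d+1$ always implies global rigidity in $\bR^d$. We prove
the converse in the plane, for body-bar graphs, and whenever $\K$ is finite
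dimensional (Proposition \ref{p:findim}). We do not know whether this real
converse holds for all countable graphs when $d\geq 3$.

\section{Preliminaries}
In this section we fix notation, state the results on which we rely, and
derive two necessary conditions for global rigidity. Graphs are simple and are
finite or countable, where countable means countably infinite. Throughout,
$d\geq 2$.

\subsection{Global rigidity.}
A \emph{placement} of a graph $G=(V,E)$ is a map $p:V\to\bR^d$. Its coordinate
functions are denoted by $p^1,\dots,p^d\in\bR^V$ and we write
\[
\ell_{uv}(p)=\sum_{i=1}^d(p^i_u-p^i_v)^2,\qquad \ell(p)=(\ell_e(p))_{e\in E}.
\]
The same formulae, without conjugation, are used for placements in $\bC^d$.
Two placements $p,q$ are \emph{equivalent} if $\ell(p)=\ell(q)$ and
\emph{congruent} if $\ell_{uv}(p)=\ell_{uv}(q)$ for all $u,v\in V$. Congruent
real placements differ by an isometry of $\bR^d$. A placement is
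\emph{generic} if the numbers $p_v^i$ are algebraically independent over
$\bQ$.

\begin{defn}
A framework $(G,p)$ is \emph{globally rigid in $\bR^d$} (respectively
$\bC^d$) if every equivalent placement in $\bR^d$ (respectively $\bC^d$) is
congruent to $p$. A graph $G$ is \emph{globally rigid in $\bR^d$} if $(G,p)$
is globally rigid in $\bR^d$ for every generic $p$.
\end{defn}

\subsection{Flexes and stresses.}
The \emph{row} of a pair $uv$ at $p$ is the linear functional
\[
r_{uv}(p):a\mapsto\langle p_u-p_v,a_u-a_v\rangle
\]
on the space of all velocity fields $a:V\to\bR^d$. An \emph{infinitesimal
flex} of $(G,p)$ is a velocity field which is annihilated by the rows of all
edges.

\begin{lem}\label{l:linear}
Let $r_j$, $j\in J$, be linear functionals on $\bR^I$, each depending on
finitely many coordinates. The system $r_j(a)=c_j$ has a solution if and only
if $\sum\omega_jc_j=0$ for every finite relation $\sum\omega_jr_j=0$.
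\end{lem}

\begin{proof}
If the condition holds then $r_j\mapsto c_j$ extends to a linear form on the
span of the coordinate functionals. Its values on the coordinate functionals
are a solution. The converse is clear.
\end{proof}

Linear dependence of rows at a generic placement defines the \emph{rigidity
matroid}. It does not depend on the placement and its circuits are finite. A
graph is \emph{rigid} if the row of every pair of vertices lies in the span of
the rows of the edges. By Lemma \ref{l:linear} this agrees with generic
infinitesimal rigidity. A graph is \emph{redundantly rigid} if it is rigid
after the deletion of any one edge. It is \emph{$M$-connected} if it has no
isolated vertices and any two edges lie in a common circuit. We use the
standard facts that the union of two rigid graphs with at least $d$ common
vertices is rigid and that, for $d=2$, every circuit is rigid (see \cite{gss}).

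A \emph{stress} of $(G,p)$ is a finitely supported function $\omega:E\to\bR$
with $\sum_e\omega_er_e(p)=0$. For any finitely supported $\omega$ and for
$f,g\in\bR^V$ define $\Omega_\omega f\in\bR^V$ and $f*g\in\bR^E$ by
\[
(\Omega_\omega f)_v=\sum_{u:\,uv\in E}\omega_{uv}(f_v-f_u),\qquad
(f*g)_{uv}=(f_u-f_v)(g_u-g_v).
\]
Then $\Omega_\omega f$ is finitely supported and
\[
g\cdot\Omega_\omega f=\omega\cdot(f*g)=f\cdot\Omega_\omega g .
\]
Also $\omega$ is a stress if and only if $\Omega_\omega p^i=0$ for all $i$.
For a velocity field $a$ we put
$p*a=\sum_ip^i*a^i=(r_e(p)(a))_{e\in E}$.

\begin{defn}
The \emph{stress kernel} of $(G,p)$ is the space
\[
\K(G,p)=\{f\in\bR^V:\Omega_\omega f=0\text{ for every stress $\omega$ of }(G,p)\}.
\]
\end{defn}

We call $f\in\bR^V$ \emph{affine in $p$} if it lies in the span of
$1,p^1,\dots,p^d$. Such functions belong to $\K(G,p)$. If $p$ is generic and
$|V|\geq d+1$ then they form a space of dimension $d+1$.

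\subsection{Finite graphs and towers.}
We require the following three theorems.

\begin{thm}[Connelly \cite{con}; Gortler, Healy and Thurston \cite{ght}]
\label{t:ght}
A generic finite framework $(G,p)$ with at least $d+2$ vertices is globally
rigid in $\bR^d$ if and only if $\dim\K(G,p)=d+1$.
\end{thm}

\begin{thm}[Hendrickson \cite{hen}; Jackson and Jord\'an \cite{jac-jor}]
\label{t:jj}
For a generic finite framework $(G,p)$ in $\bR^2$ with at least four vertices
the following are equivalent.
\begin{enumerate}[(i)]
\item $(G,p)$ is globally rigid in $\bR^2$.
\item $G$ is $3$-connected and redundantly rigid.
\item $G$ is $3$-connected and $M$-connected.
\end{enumerate}
\end{thm}

A \emph{vertex-complete tower} in a countable graph is an increasing sequence
of finite subgraphs whose union contains every vertex.

\begin{thm}[Kitson and Power \cite{kit-pow}]\label{t:kp}
A countable graph which is rigid in $\bR^2$ has a vertex-complete tower of
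rigid subgraphs.
\end{thm}

\subsection{Averaging.}
The identity
\begin{equation}\label{eq:average}
\ell_{uv}(m+ta)-\ell_{uv}(m-ta)=4t\,r_{uv}(m)(a)
\end{equation}
converts an infinitesimal flex $a$ of $(G,m)$ into pairs of equivalent
placements. It requires no bound on $a$. The next lemma produces a generic
placement in this way even when $m$ is not generic.

\begin{lem}\label{l:average}
Let $a$ be an infinitesimal flex of $(G,m)$ with $r_{uv}(m)(a)\neq0$ for some
$u,v\in V$. Let $W\subseteq V$, possibly empty, and let $\bF$ be the field
generated by the coordinates of $m$ and $a$ on $W$. Suppose that
\begin{enumerate}[(a)]
\item the restriction of $m+a$ to $W$ is generic, and
\item the coordinates of $m$ on $V\setminus W$ are algebraically independent
over $\bF$.
\end{enumerate}
Then $G$ is not globally rigid in $\bR^d$.
\end{lem}

\begin{proof}
Choose $t\in\bR$ transcendental over the countable field generated by all
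coordinates of $m$ and $a$. By \eqref{eq:average} the placements $m\pm ta$ are
equivalent and not congruent, so it is enough to show that $m+ta$ is generic.

Suppose that $\Phi(m+ta)=0$ for a nonzero polynomial $\Phi$ over $\bQ$. Then
$\Phi(m+sa)=0$ identically in $s$. Regard $\Phi$ as a polynomial in the
variables of $V\setminus W$, and evaluate its coefficients at $(m+sa)|_W$.
This gives elements of $\bF[s]$ which, by (a), are not all zero. Divide them
by their greatest common power of $s$ and set $s=0$. We obtain a nonzero
polynomial over $\bF$ which vanishes at $m|_{V\setminus W}$, contrary to (b).
\end{proof}

\begin{cor}\label{c:necessary}
A countable graph which is globally rigid in $\bR^d$ is rigid and
$(d+1)$-connected.
\end{cor}

\begin{proof}
If $G$ is not rigid, take $m$ generic and apply Lemmas \ref{l:linear} and
\ref{l:average} with $W=\emptyset$. If a set of at most $d$ vertices separates
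$G$, take a generic placement and a hyperplane which contains these vertices
and no others. Reflecting one component in this hyperplane gives an equivalent
placement which is not congruent.
\end{proof}

\subsection{Remarks.}
The space $\K(G,p)$ is the shared stress kernel of \cite{ght}, formed here
from the finitely supported stresses. The identity \eqref{eq:average} is the
classical averaging principle. For its use in finite global rigidity see
Connelly and Whiteley \cite{con-whi}.

\section{Stress kernels of countable graphs}
In this section we characterise global rigidity in $\bC^d$ and draw the
consequences for $\bR^d$. We fix a graph $G=(V,E)$ and a generic placement $p$
in $\bR^d$, and we write $\K=\K(G,p)$ and $\bF_G=\bQ(\ell_e(p):e\in E)$.

\subsection{Linear families of edge lengths.}

\begin{lem}\label{l:onto}
For $f,g\in\K$ there exists $a\in\K^d$ with $p*a=f*g$.
\end{lem}

\begin{proof}
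Every stress $\omega$ satisfies $\omega\cdot(f*g)=g\cdot\Omega_\omega f=0$, so
by Lemma \ref{l:linear} there is a velocity field $a$ with $p*a=f*g$. We show
that $\Omega_\omega a^i=0$ for each stress $\omega$. On restricting to a
finite subgraph which supports $\omega$ we may assume that $G$ is finite.

The space of stresses and the stress kernel have bases with entries in
$\bQ(p)$. Since $p$ is generic, these entries may be read as rational
functions of the placement. Thus $\omega$ and $g$ extend to smooth families
$\omega(x)$ and $g(x)$, for $x$ near $p$, with
\[
\Omega_{\omega(x)}x^i=0,\qquad \Omega_{\omega(x)}g(x)=0 .
\]
Let $\eta$ and $h$ be their derivatives at $p$ in a direction $\xi$. Then
$\Omega_\eta p^i=-\Omega_\omega\xi^i$ and $\Omega_\eta g=-\Omega_\omega h$, and so
\begin{align*}
\sum_i\xi^i\cdot\Omega_\omega a^i
&=-\sum_ia^i\cdot\Omega_\eta p^i=-\eta\cdot(p*a)\\
&=-f\cdot\Omega_\eta g=h\cdot\Omega_\omega f=0 .
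\end{align*}
As $\xi$ is arbitrary, $\Omega_\omega a^i=0$ for all $i$.
\end{proof}

\begin{lem}\label{l:line}
Let $f\in\K$ and let $\Phi$ be a polynomial over $\bQ$, in variables indexed
by $E$, with $\Phi(\ell(p))=0$. Then $\Phi(\ell(p)-t\,f*f)=0$ for all
$t\in\bR$.
\end{lem}

\begin{proof}
We may assume that $G$ is finite. By genericity $\Phi(\ell(x))=0$ for every
placement $x$. Let $\Pi$ be the span of $\{g*h:g,h\in\K\}$. The map
$\ell:\K^d\to\Pi$ has derivative $a\mapsto2p*a$ at $p$, and this is surjective
by Lemma \ref{l:onto}. Hence $\Phi$ vanishes on an open subset of $\Pi$ and
therefore on $\Pi$. Both $\ell(p)$ and $f*f$ belong to $\Pi$.
\end{proof}

\begin{lem}\label{l:conjugate}
If $\sigma$ is a field automorphism of $\bC$ which fixes $\bF_G$ pointwise
then the coordinate functions of $\sigma(p)$ lie in the complexification of
$\K$.
\end{lem}

\begin{proof}
Let $H$ be a finite subgraph and let $E_0\subseteq E(H)$ be maximal such that
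the numbers $\ell_e(p)$, $e\in E_0$, are algebraically independent. The rows
of $E_0$ are linearly independent, by the Jacobian criterion. For
$e\in E(H)\setminus E_0$ let $\Phi_e$ be an irreducible polynomial over $\bQ$
relating $\ell_e(p)$ to these numbers. Differentiating the identity
$\Phi_e(\ell(x))=0$ shows that $\nabla\Phi_e(\ell(p))$ is a stress. It is
supported on $E_0\cup\{e\}$ and is nonzero at $e$. These stresses therefore
span the stresses of $(H,p)$, and they have entries in $\bF_G$. For each such
stress $\omega$ we apply $\sigma$ to the equation $\Omega_\omega p^i=0$ to
obtain $\Omega_\omega\sigma(p^i)=0$.
\end{proof}

\subsection{A characterisation of complex global rigidity.}

\begin{defn}
A tower $\{G_k\}$ in $G$ is \emph{rationally linked} if
$\ell_{uv}(p)\in\bF_{G_{k+1}}$ for all $k$ and all $u,v\in V(G_k)$.
\end{defn}

This property does not depend on the generic placement $p$. Note that $G$ has
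a rationally linked vertex-complete tower if and only if
$\ell_{uv}(p)\in\bF_G$ for all $u,v\in V$.

\begin{thm}\label{t:stress}
For a countable graph $G$ with a generic placement $p$ in $\bR^d$ the
following are equivalent.
\begin{enumerate}[(i)]
\item $(G,p)$ is globally rigid in $\bC^d$.
\item $G$ has a rationally linked vertex-complete tower.
\item $\dim\K(G,p)=d+1$.
\end{enumerate}
These conditions do not depend on $p$ and they imply that $G$ is globally
rigid in $\bR^d$.
\end{thm}

\begin{proof}
Recall that $\bF_G$ is the fixed field of the group of automorphisms of $\bC$
over $\bF_G$. For each such automorphism $\sigma$ the complex placement
$\sigma(p)$ is equivalent to $p$.

$(i)\Rightarrow(ii)$ Each $\sigma(p)$ is congruent to $p$, so each $\sigma$
fixes every $\ell_{uv}(p)$.

$(ii)\Rightarrow(i)$ For $u,v\in V$ there are polynomials $A_{uv},B_{uv}$ over
$\bQ$ with
\begin{equation}\label{eq:rational}
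B_{uv}(\ell(p))\,\ell_{uv}(p)=A_{uv}(\ell(p)),\qquad B_{uv}(\ell(p))\neq0 .
\end{equation}
By genericity the equation holds with any complex placement $q$ in place of
$p$. If $\ell(q)=\ell(p)$ it gives $\ell_{uv}(q)=\ell_{uv}(p)$.

$(iii)\Rightarrow(ii)$ By Lemma \ref{l:conjugate} we have
$\sigma(p_v)=Tp_v+b$ for all $v$, with a complex matrix $T$ and vector $b$.
The quadratic form with matrix $T^{\mathsf T}T-I$ then vanishes on every edge
vector $p_u-p_v$. Now $G$ is connected, since the indicator function of a
component lies in $\K$ and a nonconstant function which is affine in $p$ takes
each value at most $d$ times. Thus $G$ contains a tree with $d(d+1)/2$ edges.
Its edge vectors have algebraically independent coordinates, so no nonzero
quadratic form vanishes on all of them. Hence $T^{\mathsf T}T=I$, and $\sigma$
fixes every $\ell_{uv}(p)$.

$(ii)\Rightarrow(iii)$ Since (i) holds, $G$ is connected. Let $f\in\K$ be
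nonconstant. We shall find a real placement, equivalent to $p$, whose last
coordinate is a nonzero multiple of $f$. Put
\[
\lambda(t)=\ell(p)-t\,f*f,\qquad
\rho_{uv}(t)=\frac{A_{uv}(\lambda(t))}{B_{uv}(\lambda(t))}\in\bR(t),
\]
where the polynomials in \eqref{eq:rational} are chosen so that
$\rho_{uv}=\rho_{vu}$, $\rho_{vv}=0$ and $\rho_e=\lambda_e$ for $e\in E$. Then
$\rho_{uv}(0)=\ell_{uv}(p)$. On clearing denominators and applying Lemma
\ref{l:line} we see that the functions $\rho_{uv}$ satisfy every polynomial
relation over $\bQ$ which the numbers $\ell_{uv}(p)$ satisfy. In particular,
for a fixed vertex $o$, all minors of order $d+1$ of the infinite symmetric
matrix
\[
\Gamma(t)=\tfrac12\big(\rho_{ou}(t)+\rho_{ov}(t)-\rho_{uv}(t)\big)_{u,v\in V}
\]
vanish identically. Call $t\in\bR$ \emph{Euclidean} if no $\rho_{uv}$ has a
pole at $t$ and all finite principal submatrices of $\Gamma(t)$ are positive
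semidefinite. In this case $\Gamma(t)$ is a Gram matrix, and the numbers
$\rho_{uv}(t)$ are the squared distances of a placement in a Euclidean space
of dimension $\operatorname{rank}\Gamma(t)$. We make two observations.

\smallskip
(a) \emph{Let $J$ be a compact interval of positive length. If each finite
principal submatrix of $\Gamma(t)$ is positive semidefinite for all but
finitely many $t\in J$, then every point of $J$ is Euclidean.}
Indeed, if $P$ is a path in $G$ from $u$ to $v$ with $n$ edges then the
triangle inequality gives
\[
0\leq\rho_{uv}(t)\leq n\sum_{e\in P}\lambda_e(t)
\]
for all but finitely many $t\in J$. So $\rho_{uv}$ has no pole in $J$, and
semidefiniteness holds throughout $J$ by continuity.

\smallskip
(b) \emph{If $s$ is Euclidean and $\Gamma(s)$ has rank $d$, then all points
near $s$ are Euclidean.}
Indeed, some $d\times d$ principal submatrix is positive definite at $s$, and
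hence on a compact interval $J$ about $s$. A real symmetric matrix of rank at
most $d$ with a positive definite $d\times d$ principal submatrix is positive
semidefinite. Thus (a) applies to $J$.

\smallskip
Let $s$ be the supremum of the numbers $t\geq0$ for which all points of
$[0,t]$ are Euclidean. By (b), $s>0$. Since $f$ is nonconstant on some edge
$e$, we have $\lambda_e(t)<0$ for large $t$, and so $s<\infty$. By (a), $s$ is
Euclidean, and by (b), $\Gamma(s)$ has rank at most $d-1$. There is therefore
a placement $y$ in $\bR^{d-1}$ with $\ell(y)=\ell(p)-s\,f*f$. The placement
$(y,\sqrt s\,f)$ in $\bR^d$ is equivalent to $p$, and by (i) it is the image
of $p$ under an isometry. Hence $f$ is affine in $p$.

The last assertion follows since (ii) does not depend on $p$.
\end{proof}

\subsection{Finite dimensional stress kernels.}
When $\K$ is finite dimensional the same lines give a converse over $\bR$.

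\begin{prop}\label{p:findim}
If $G$ is countable and $d+1<\dim\K<\infty$ then $G$ is not globally rigid in
$\bR^d$.
\end{prop}

\begin{proof}
By Corollary \ref{c:necessary} we may assume that $G$ is rigid and connected.
Fix a vertex $o$ and a function $f\in\K$ which is not affine in $p$. Let
$Z=\{x\in\K^d:x_o=0\}$, let $\Pi$ be the span of $\{g*h:g,h\in\K\}$, and define
\[
\Psi:Z\times\bR\to\Pi,\qquad \Psi(x,t)=\ell(x)+t\,f*f .
\]
The map $a\mapsto p*a$ from $Z$ to $\Pi$ is surjective, by Lemma \ref{l:onto},
and its kernel consists of the infinitesimal rotations about $p_o$. So
$\dim Z-\dim\Pi=\dim O(d)$, and $\ell:\K^d\to\Pi$ is a submersion near $p$.
As $p\in\K^d$, no nonzero polynomial over $\bQ$ vanishes on $\K^d$, and so
almost every point of $\K^d$ is generic. By Sard's theorem there is a generic
$p'\in\K^d$ near $p$ such that $f$ is not affine in $p'$ and $\ell(p')$ is a
regular value of both $\Psi$ and $\Psi(\cdot,0)$. Then
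\[
N=\{(x,t):t\geq0,\ \Psi(x,t)=\ell(p')\}
\]
is a manifold of dimension $1+\dim O(d)$ whose boundary is given by $t=0$. It
is compact, since $f*f\neq 0$, $G$ is connected and $Z$ is finite dimensional.

Suppose that $(x,t)\in N$ for some $x$ which does not span $\bR^d$. After a
rotation $x^d=0$, and $(x^1,\dots,x^{d-1},\sqrt t\,f)$ is equivalent to $p'$.
It is not congruent to $p'$, since either it lies in a hyperplane or its last
coordinate is not affine in $p'$. If there is no such point then $O(d)$ acts
freely on $N$, and $N/O(d)$ is a compact $1$-manifold. The class of $p'$ is a
boundary point, so there is a second boundary point, and this is again an
equivalent placement which is not congruent to $p'$.
\end{proof}

\subsection{Remarks.}
For finite graphs Lemmas \ref{l:onto} and \ref{l:line} express the linearity
of the Gauss fibres of the measurement variety, which is due to Gortler, Healy
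and Thurston \cite{ght}. See also Garamv\"olgyi \cite{gar}. Lemma
\ref{l:conjugate} and the implication $(iii)\Rightarrow(ii)$ follow Connelly's
argument \cite{con}, and Proposition \ref{p:findim} is a version of the parity
argument of \cite{ght}. Condition (ii) of Theorem \ref{t:stress} is a global
counterpart of the relatively rigid towers of \cite{kit-pow}.

\section{Global rigidity in the plane}
In this section $d=2$. We prove the combinatorial characterisation and then
give two examples in which countable graphs behave differently from finite
ones.

\subsection{Extension of equivalent frameworks.}
We first need to know that pinned vertices may be put in arbitrary distinct
positions without creating dependences.

\begin{lem}\label{l:pinned}
Let $W\subseteq V$ with $|W|\geq2$. Let $F$ be a set of pairs of vertices
whose rows, at a generic placement, are linearly independent modulo the rows
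of the pairs in $W$. Let $m:V\to\bR^2$ be injective on $W$, and suppose that
its coordinates on $V\setminus W$ are algebraically independent over the field
generated by its coordinates on $W$. Then the rows $r_e(m)$, $e\in F$, are
linearly independent on the space of velocity fields which vanish on $W$.
\end{lem}

\begin{proof}
We may assume that $F$ is finite. Let $Y$ be the set of vertices outside $W$
which are incident with $F$, and use induction on $|Y|$. If $Y$ is empty then
so is $F$. In general $|F|\leq2|Y|$, because a complete graph on $n\geq2$
vertices has rank $2n-3$. If every vertex of $Y$ had degree at least $4$ in
$F$, then $F$ would consist of $2|Y|$ pairs in $Y$ and would be dependent. So
some $v\in Y$ has degree at most $3$. Let $F'$ consist of the pairs of $F$
which do not contain $v$.

If $v$ has degree at most $2$ then the edge vectors at $m_v$ are linearly
independent, and the result follows from the induction hypothesis for $F'$.

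Suppose that $v$ has three neighbours $u_1,u_2,u_3$. Since $K_4$ is a circuit,
one of the pairs $u_iu_j$, say $u_1u_2$, is not spanned in the rigidity
matroid by $F'$ and the pairs in $W$. So the induction hypothesis applies to
$F'\cup\{u_1u_2\}$. Also one of $u_1,u_2$ lies outside $W$, and so
$m_{u_1},m_{u_2},m_{u_3}$ are not collinear. Move $v$ to the midpoint of
$m_{u_1}$ and $m_{u_2}$. In a dependence among the restricted rows of $F$ the
coefficient of $vu_3$ is now zero and the coefficients of $vu_1$ and $vu_2$
are equal. As $r_{vu_1}+r_{vu_2}=\frac12r_{u_1u_2}$ at this placement, the
dependence is trivial. Thus some maximal minor is a nonzero polynomial in the
position of $v$, and by algebraic independence it does not vanish at $m_v$.
\end{proof}

Two edges of $G$ are said to be related if they are equal or lie in a common
circuit. As for finite matroids this is an equivalence relation, and its
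classes determine subgraphs $(V_\alpha,E_\alpha)$, the \emph{$M$-components}
of $G$. Each is a single edge or a union of circuits through a common edge,
and so is rigid.

\begin{prop}\label{p:Mconnected}
A countable graph which is globally rigid in $\bR^2$ is $M$-connected.
\end{prop}

\begin{proof}
By Corollary \ref{c:necessary} the graph $G$ is rigid. Suppose that it has
more than one $M$-component. Fix a generic placement $p$ and let $S_\alpha$ be
the span of the rows of $E_\alpha$ at $p$. Then $S_\alpha$ contains the rows
of all pairs in $V_\alpha$. Since every stress is a sum of stresses supported
on circuits, the sum of the spaces $S_\alpha$ is direct.

By Theorem \ref{t:kp} there is a finite rigid subgraph whose vertex set $X$
has at least four elements and contains the ends of two edges from different
$M$-components. Put
\[
I=\{\alpha:|V_\alpha\cap X|\geq2\},\qquad W=\bigcup_{\alpha\in I}V_\alpha,
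\]
and let $H$ be the union of the complete graphs on the sets $V_\alpha\cap X$,
$\alpha\in I$. Then $H$ is a rigid graph on $X$, and by directness it is not
$M$-connected. By Theorem \ref{t:jj} there is a placement $q$ of $H$ which is
equivalent to $p|_X$ and not congruent to it. We note two properties of $W$.

\smallskip
(a) \emph{Each $w\in W\setminus X$ lies in only one $V_\alpha$ with
$\alpha\in I$.} Suppose that $w\in V_\alpha\cap V_\beta$ for distinct
$\alpha,\beta\in I$, and let $v\in V_\beta\cap X$. The graph obtained from $H$
by joining $w$ to two vertices of $V_\alpha\cap X$ is rigid, so $r_{vw}(p)$ is
a combination of its rows. Taking components in $S_\beta$ expresses
$r_{vw}(p)$ by rows of pairs in $X$, which is impossible.

\smallskip
(b) \emph{The rows of the pairs in $W$ span $\sum_{\alpha\in I}S_\alpha$, and
$|V_\gamma\cap W|\leq1$ for $\gamma\notin I$.} The complete graphs on the sets
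$V_\alpha$, $\alpha\in I$, each share two vertices with the rigid graph $H$
and their union contains $H$. So this union is rigid, which is the first
assertion. The second follows by directness.

\smallskip
For $\alpha\in I$ choose an isometry $g_\alpha$ of $\bR^2$ with
$q_v=g_\alpha(p_v)$ for $v\in V_\alpha\cap X$. By (a) the same formula for
$v\in V_\alpha$ extends $q$ to $W$. For distinct $u,v\in W$ at most one
rotation carries $q_u-q_v$ to $p_v-p_u$. After rotating $q$ we may therefore
assume that $p+q$ is injective on $W$. Define on $W$
\[
m=\tfrac12(p+q),\qquad a=\tfrac12(p-q).
\]
By \eqref{eq:average} we have $r_e(m)(a)=0$ for $e\in E_\alpha$ and
$\alpha\in I$, while $r_{uv}(m)(a)\neq0$ for some $u,v\in X$.

Extend $m$ to $V$ with new coordinates which are algebraically independent
over the field generated by the coordinates of $m$ and $a$ on $W$. For each
$\gamma\notin I$ choose $F_\gamma\subseteq E_\gamma$ whose rows form a basis
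of $S_\gamma$. By (b) and directness, Lemma \ref{l:pinned} applies to
$F=\bigcup F_\gamma$. Lemma \ref{l:linear} then gives an extension of $a$ to
$V$ with $r_e(m)(a)=0$ for all $e\in F$. By (b) the restriction of $m$ to
$V_\gamma$ is a translate of a generic placement, so at $m$ the rows of
$F_\gamma$ still span those of $E_\gamma$. Thus $a$ is an infinitesimal flex
of $(G,m)$. Since $m+a=p$ on $W$, Lemma \ref{l:average} shows that $G$ is not
globally rigid, a contradiction.
\end{proof}

\subsection{A characterisation of globally rigid graphs.}

\begin{lem}\label{l:twosum}
Let $p$ be a generic placement of $G$. Suppose that $G+uv$ has two circuits
which contain $uv$ and have only the vertices $u,v$ in common. Then
$\K(G+uv,p)=\K(G,p)$.
\end{lem}

\begin{proof}
Let $\omega_1,\omega_2$ be stresses on the two circuits with value $1$ at
$uv$, and let $f\in\K(G,p)$. As $\omega_1-\omega_2$ is a stress of $(G,p)$, we
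have $\Omega_{\omega_1}f=\Omega_{\omega_2}f$. This vector is supported on
$\{u,v\}$ and is orthogonal to $1,p^1,p^2$, so it is zero. Every stress of
$(G+uv,p)$ is the sum of a stress of $(G,p)$ and a multiple of $\omega_1$, and
so $f\in\K(G+uv,p)$. The reverse inclusion is clear.
\end{proof}

\begin{prop}\label{p:sufficient}
If a countable graph $G$ is $3$-connected and $M$-connected then
$\dim\K(G,p)=3$ for every generic placement $p$.
\end{prop}

\begin{proof}
It suffices to show that each $f\in\K(G,p)$ is affine in $p$ on every finite
set $U\subseteq V$ with $|U|\geq4$. Call a finite graph $H$, with
$U\subseteq V(H)\subseteq V$, \emph{admissible} if
\begin{enumerate}[(a)]
\item $H$ is $M$-connected,
\item no two vertices of $U$ can be separated in $H$ by deleting two other
vertices, and
\item $\K(G\cup H,p)=\K(G,p)$.
\end{enumerate}
An admissible graph exists. Take the edges of $G$ inside $U$ and, by Menger's
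theorem, three internally disjoint paths for each nonadjacent pair in $U$.
Then add circuits of $G$ joining one of the chosen edges to each of the
others.

Let $H$ be admissible with as few vertices as possible, and suppose that it is
not $3$-connected. Then $H-\{u,v\}$ is disconnected for some pair $u,v$. By
(b) one component contains $U\setminus\{u,v\}$. Let $X_1$ consist of this
component and $u,v$, and let $X_2$ consist of the other components and $u,v$.
Let $E_i$ be the set of edges of $H$ inside $X_i$ other than $uv$. Both sets
are nonempty.

Let $C$ be a circuit of $H$ which meets $E_1$ and $E_2$, and let $\omega$ be a
nonzero stress on $C$. The functional $\sum_{e\in E_i}\omega_er_e(p)$ depends
only on the velocities at $u$ and $v$, and it annihilates infinitesimal
isometries. So it is a multiple of $r_{uv}(p)$. Since $C\cap E_i$ is
independent, it follows that $(C\cap E_i)\cup\{uv\}$ is a circuit for $i=1,2$.

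Consider the graph $H'=(X_1,E_1\cup\{uv\})$. Each edge of $E_1$ lies in such a
circuit $C$, and hence in a circuit of $H'$ with $uv$. So $H'$ satisfies (a).
It satisfies (b), since a path in $H$ with ends in $X_1$ can be shortened to a
path in $H'$, and it satisfies (c) by Lemma \ref{l:twosum} applied to
$G\cup H$. This contradicts the choice of $H$.

Thus $H$ is $3$-connected and $M$-connected. By Theorems \ref{t:jj} and
\ref{t:ght} every function in $\K(H,p)$ is affine in $p$, and by (c) this
applies to the restriction of each $f\in\K(G,p)$.
\end{proof}

\begin{thm}\label{t:plane}
For a countable graph $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is globally rigid in $\bR^2$.
\item $G$ is $3$-connected and $M$-connected.
\item $\dim\K(G,p)=3$ for some, and hence every, generic placement $p$.
\item $G$ has a rationally linked vertex-complete tower.
\end{enumerate}
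\end{thm}

\begin{proof}
Corollary \ref{c:necessary} and Proposition \ref{p:Mconnected} give
$(i)\Rightarrow(ii)$, and Proposition \ref{p:sufficient} gives
$(ii)\Rightarrow(iii)$. The implications $(iii)\Rightarrow(iv)\Rightarrow(i)$
are contained in Theorem \ref{t:stress}.
\end{proof}

\subsection{Differences from the finite case.}

\begin{eg}\label{e:hendrickson}
{\bf Hendrickson's conditions are not sufficient.}
Let $G_1=K_4$. Obtain $G_{k+1}$ from $G_k$ by making the following addition
for each pair $u,v$ of vertices of $G_k$. Add a vertex $w$, a copy of $K_4$ on
$u,w$ and two new vertices, and a copy of $K_4$ on $v,w$ and two more new
vertices. Let $G$ be the union of the graphs $G_k$.

Each $G_k$ is rigid and each edge lies in a copy of $K_4$, so $G$ is
redundantly rigid. Any two vertices are joined by infinitely many internally
disjoint paths, so $G$ is $n$-connected for every $n$. Each addition
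contributes five vertices and two copies of $K_4$. Hence the rank
$2|V(G_k)|-3$ of $G_k$ is five times the number of copies used in its
construction. Their row spaces are therefore independent, and these copies are
the $M$-components of $G$. By Theorem \ref{t:plane} some generic placement of
$G$ is not globally rigid.

On the other hand we may choose a generic placement $p$, one vertex at a time,
with $\|p_w-p_u\|<1/k$ for each addition made to $G_k$. If $q$ is equivalent
to $p$ then $\|q_u-q_v\|$ and $\|p_u-p_v\|$ differ by at most $2/k$ for all
large $k$. So $(G,p)$ is globally rigid in $\bR^2$. Thus global rigidity in
$\bR^2$ is not a generic property of countable frameworks.
\end{eg}

\begin{eg}\label{e:notower}
{\bf Global rigidity without large globally rigid subgraphs.}
Let $G_1=K_2$. Obtain $G_{k+1}$ by adding, for each pair $u,v$ of vertices of
$G_k$, two adjacent vertices which are both joined to $u$ and $v$. In the
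union $G$ every pair satisfies the hypothesis of Lemma \ref{l:twosum}. So any
finite set of vertices can be made complete without changing the stress
kernel, and $G$ is globally rigid by Theorems \ref{t:ght} and \ref{t:stress}.
However, a finite subgraph with at least five vertices is not $3$-connected,
as we see by deleting the pair $u,v$ to which a most recently added vertex was
attached. No such subgraph is globally rigid.
\end{eg}

\subsection{Remarks.}
Lemma \ref{l:pinned} is a form of the pinned Laman theorem, for which see
Servatius, Shai and Whiteley \cite{ssw}, and its proof is the usual Henneberg
induction. The splitting of circuits along a separating pair goes back to Berg
and Jord\'an \cite{ber-jor} and to \cite{jac-jor}. Jackson, Jord\'an and
Szabadka \cite{jjs} determined the globally linked pairs of a finite
$M$-connected graph. Lemma \ref{l:twosum} and the finite part of Proposition
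\ref{p:sufficient} are stress versions of their results, of the kind studied
in \cite{gar}.

\section{Global rigidity of body-bar graphs}
In this section we obtain a combinatorial characterisation which is valid in
all dimensions. Put $D=d(d+1)/2$.

\subsection{Finite body-bar graphs.}

\begin{defn}
A \emph{body-bar graph} for $\bR^d$ is a graph $G$ with a partition of its
vertices into finite or countable sets, called \emph{bodies}, such that
\begin{enumerate}[(i)]
\item each body induces a complete graph,
\item the remaining edges, called \emph{bars}, are pairwise disjoint, and
\item each body has at least $d+1$ vertices which lie on no bar.
\end{enumerate}
The multi-graph whose vertices are the bodies and whose edges are the bars is
denoted by $G_b$.
\end{defn}

A finite multi-graph is \emph{$(D,D)$-sparse} if each subgraph with $n\geq1$
vertices has at most $D(n-1)$ edges, and is \emph{$(D,D)$-tight} if in
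addition equality holds for the whole multi-graph. We call it
\emph{$D$-redundant} if it has at least one edge and, after the deletion of
any one edge, has a $(D,D)$-tight spanning subgraph.

\begin{thm}[Tay \cite{tay}; Connelly, Jord\'an and Whiteley \cite{cjw}]
\label{t:finitebody}
Let $G$ be a finite body-bar graph with at least two bodies and let $p$ be a
generic placement in $\bR^d$.
\begin{enumerate}[\bf (A)]
\item The rows of a set of bars are linearly independent modulo the rows of
the bodies if and only if these bars form a $(D,D)$-sparse subgraph of $G_b$.
\item $(G,p)$ is globally rigid in $\bR^d$ if and only if $G_b$ is
$D$-redundant.
\end{enumerate}
\end{thm}

\subsection{Countable body-bar graphs.}

\begin{thm}\label{t:body}
For a countable body-bar graph $G$ for $\bR^d$ the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is globally rigid in $\bR^d$.
\item $G_b$ is connected and each of its edges lies in a finite $D$-redundant
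subgraph.
\item $\dim\K(G,p)=d+1$ for some, and hence every, generic placement $p$.
\end{enumerate}
\end{thm}

\begin{proof}
$(ii)\Rightarrow(iii)$ Let $f\in\K(G,p)$. By Theorem \ref{t:ght}, applied to
complete graphs, $f$ is given on each body by a unique affine function on
$\bR^d$. A finite $D$-redundant subgraph of $G_b$ arises from a finite
body-bar subgraph of $G$. By Theorems \ref{t:finitebody}(B) and \ref{t:ght}
the affine functions of its bodies coincide. So they coincide across every
bar, and by connectivity $f$ is affine in $p$.

$(iii)\Rightarrow(i)$ This is part of Theorem \ref{t:stress}.

$(i)\Rightarrow(ii)$ By Corollary \ref{c:necessary}, $G_b$ is connected.
Suppose that a bar $e=uv$ lies in no finite $D$-redundant subgraph. A minimal
set of edges which is not $(D,D)$-sparse is $D$-redundant. So, by Theorem
\ref{t:finitebody}(A), the row of $e$ at a generic placement $m$ is not in the
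span of the other rows. By Lemma \ref{l:linear} there is an infinitesimal flex
$a$ of $(G-e,m)$ with $r_e(m)(a)\neq0$. Let $B$ be the body containing $v$.
The union of the complete graphs on $B$ and on $(B\setminus\{v\})\cup\{u\}$ is
rigid, and so $c=r_{uw}(m)(a)$ is nonzero for some $w\in B\setminus\{v\}$.

Choose $t$ transcendental over the field generated by the coordinates of $m$
and $a$, and define $p=m+ta$ and $q=m-ta$ on $V\setminus\{v\}$. These are
equivalent placements of $G-v$, and
\[
\ell_{uw}(p)-\ell_{uw}(q)=4tc\neq0 .
\]
We claim that $4tc$ and the coordinates of $p$ are algebraically independent.
Otherwise $\Phi(p,4tc)=0$ for a nonzero polynomial $\Phi$ over $\bQ$ which is
not divisible by its last variable. This relation holds identically in $t$,
and at $t=0$ it contradicts the genericity of $m$.

Let $\bF=\bQ(p)$. Let $g$ be an isometry which carries $p$ to $q$ on
$B\setminus\{v\}$, and put $z=g^{-1}(q_u)$. Since $\|z-p_w\|^2=\ell_{uw}(q)$
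is transcendental over $\bF$, so is some coordinate of $z$. Let $\Lambda$ be
the perpendicular bisector of $p_u$ and $z$. No nonzero polynomial over $\bF$
vanishes on $\Lambda$. Indeed, $\Lambda$ would otherwise be defined over the
algebraic closure of $\bF$, and the same would hold for the reflection $z$ of
$p_u$. As $\bF$ is countable, we may choose $p_v\in\Lambda$ with coordinates
algebraically independent over $\bF$. Put $q_v=g(p_v)$.

Now $p$ is a generic placement of $G$, the placements $p$ and $q$ are
congruent on $B$, and
\[
\|q_u-q_v\|=\|z-p_v\|=\|p_u-p_v\| .
\]
So $q$ is equivalent to $p$. It is not congruent to $p$, because
$\ell_{uw}(q)\neq\ell_{uw}(p)$, and this contradicts (i).
\end{proof}

\subsection{Remarks.}
The last proof uses the disjointness of the bars in order to move $v$ without
disturbing the other constraints. In Proposition \ref{p:Mconnected} the
corresponding freedom comes from Lemma \ref{l:pinned}. For a general graph and
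$d\geq3$ we have no substitute for either. By Theorem \ref{t:stress} and
Proposition \ref{p:findim}, the remaining question is whether a countable
graph with an infinite dimensional stress kernel can be globally rigid in
$\bR^d$.

\end{document}
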